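\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The factorization method for scatterers whose contrast changes sign}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The factorization method recovers the shape of a scatterer from the eigenvalues
and eigenfunctions of its far-field operator, at one frequency that is not an
interior transmission eigenvalue. Its known proofs need the whole boundary to be
of one type, or need prior information that separates the types. We remove this
requirement for almost all scatterers. For smooth media whose contrast is
positive on some components of the boundary and negative on others, the original
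criterion holds outside a set of coupling constants of Hausdorff dimension zero.
It also holds for an obstacle with sound-soft and sound-hard components, for
almost every size of the soft part. With a logarithmic weight, it holds for
bounded measurable contrasts of arbitrary sign and with no regularity of the
boundary, again outside a set of dimension zero. The usual coercivity estimate
is replaced by spectral averaging for the scattering matrix.
\end{abstract}

\textbf{Key words:} Interior transmission eigenvalue, factorization method,
sign-changing contrast, mixed obstacle, spectral averaging.

\section{Introduction.}

Let $\OO\subset\R^d$, $d\ge2$, be a bounded open set, possibly disconnected,
such that $\R^d\setminus\overline\OO$ is connected. Let $n$ be a real bounded
function equal to one outside $\OO$, and let $k>0$. The number $k^2$ is an
\textit{interior transmission eigenvalue} (ITE) if the problem
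\begin{equation}\label{itp}
\begin{array}{ll}
\Delta u+k^2u=0,\quad \Delta v+k^2nv=0, & x\in\OO,\\[2pt]
v-u=\alpha,\quad \partial_\nu(v-u)=\beta, & x\in\partial\OO,
\end{array}
\end{equation}
with $\alpha=\beta=0$ has a nonzero solution $u,v\in H^2(\OO)$. Here $\nu$ is
the outer normal.

The interest in ITEs comes largely from the following way of finding $\OO$. For
$g\in L^2(S^{d-1})$ and $z\in\R^d$, put
\[
\HH g(x)=c_0\int_{S^{d-1}}e^{ikx\cdot\theta}g(\theta)\,d\theta,\qquad
\varphi_z(\theta)=c_0e^{-ikz\cdot\theta},\qquad
c_0^2=\frac{k^{d-2}}{2(2\pi)^{d-1}},
\]
so that $(g,\varphi_z)=\HH g(z)$. Let $\Phi$ be the outgoing fundamental solution
of $-\Delta-k^2$. For a compactly supported distribution $f$, we call
$\HH^*f(\theta)=c_0\langle f,e^{-ikx\cdot\theta}\rangle$ the far field of
$\Phi*f$. It is a constant multiple of the usual far-field pattern, and
\begin{equation}\label{imphi}
\Phi*f-\overline\Phi*f=i\HH\HH^*f,\qquad
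\|\HH^*f\|=\sup_{\|g\|=1}|\langle f,\HH g\rangle|.
\end{equation}
The \textit{far-field operator} $F$ maps $g$ to the far field of the scattered
wave produced by the incident wave $\HH g$. It is compact, and the scattering
matrix $S=I+iF$ is unitary, both for media and for sound-soft or sound-hard
obstacles \cite{CK,KG}. Hence $F$ has an orthonormal basis of eigenfunctions
$\psi_j$, and its eigenvalues satisfy $|\mu_j|\le2$, $\im\mu_j\ge0$. When $F$ is
injective, we set
\[
P_p(z)=\sum_j\frac{|(\varphi_z,\psi_j)|^2}{|\mu_j|\,\ell_j^{\,p}},\qquad
\ell_j=1+\log\frac2{|\mu_j|}.
\]
We say that \textit{the criterion holds with exponent $p$} if $F$ is injective and
\begin{equation}\label{crit}
P_p(z)<\infty\ \text{ for } z\in\OO,\qquad
P_p(z)=\infty\ \text{ for } z\notin\overline\OO.
\end{equation}
The case $p=0$ is Kirsch's \textit{factorization method}. Kirsch proved it for
sound-soft and for sound-hard obstacles in \cite{K98}, and for media with $n-1$
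of one sign in \cite{K99}, provided that $k^2$ is not an interior eigenvalue or,
respectively, an ITE.

Lakshtanov and Vainberg \cite{LV} studied problem (\ref{itp}) for smooth $n$ and
$\partial\OO$ under one of the conditions
\begin{gather}
n\ne1\quad\text{at every point of the boundary},\label{ca}\\
n\equiv1,\ \ \partial_\nu n\ne0\quad\text{at every point of the boundary}.\label{cb}
\end{gather}
They showed that the difference of the two Dirichlet-to-Neumann maps is then
elliptic, so that the ITEs are discrete whatever $n$ does inside $\OO$. See also
\cite{Sy,Vo} and the survey \cite{CV}. For the factorization method, too, only
the sign of $n-1$ near the boundary matters; this was shown in \cite{LL,Au}.

There is, however, a gap between the two theories. Problem (\ref{itp}) splits
over the components of $\OO$, and these may carry contrasts of opposite signs.
The operator $F$ does not split. Its analysis rests on a lower bound for
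$|(Fg,g)|$, which is lost when both signs occur; the eigenvalues of $S$ then
approach $1$ from both sides \cite{LV2}. The same difficulty arises for an
obstacle with one soft and one hard component. Modified versions of the method
are available when the parts of different type can be separated in advance
\cite{GK,Fu}, \cite[Ch.~3]{KG}. Monotonicity methods \cite{GH,AG} treat mixed
scatterers without this information, but they replace (\ref{crit}) by operator
inequalities that are tested over families of domains. Whether (\ref{crit})
itself is true for mixed scatterers is a long-standing question, see
\cite[Ch.~3]{KG}, and to our knowledge it has remained open.

We will answer this question affirmatively for almost all scatterers. We will
also show that, with $p>0$, no condition on the sign of $n-1$ and no smoothness
is needed. The idea is as follows. If the scatterer depends monotonically on a
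parameter $s$, then all eigenvalues of $S$ turn in the same direction. The speed
of the $j$-th one is comparable to the energy of $\HH\psi_j$ on the scatterer,
which is the quantity that coercivity used to control. Only $O(|\log t|^{d-1})$
eigenvalues lie at a distance larger than $t$ from $1$. So on average in $s$ the
energy exceeds $|\mu_j|$ by at most a power of $\ell_j$. This loss is harmless,
because (\ref{crit}) holds with a margin larger than every such power.

These two facts are the content of our main lemmas.

\begin{lemma}\label{main1}
Let $F_s$, $s_1\le s\le s_2$, be a $C^1$ family of trace class operators such
that $S_s=I+iF_s$ is unitary and
\begin{equation}\label{der}
F_s'=\pm S_sU_s^*U_s,
\end{equation}
where the sign is fixed and the $U_s$ are Hilbert--Schmidt operators. Assume that
the eigenvalues of $F_{s_1}$ and $F_{s_2}$, in order of decreasing modulus,
satisfy
\begin{equation}\label{decay}
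|\mu_j|\le C\exp(-cj^{1/(d-1)}).
\end{equation}
Then
\[
\int_{s_1}^{s_2}e^{-m}\|U_s(F_s+ie^{-m})^{-1}\|_{HS}^2\,ds\le Cm^{d-1},
\qquad m=1,2,\dots
\]
\end{lemma}

\begin{lemma}\label{main2}
Let $K\subset\R^d$ be a compact set with connected complement, and let
$\chi\in C_0^\infty(\R^d)$. Assume that either

a) $(\Delta+k^2)\chi=0$ in a neighborhood of $K$, or

b) $K=\overline\OO$, $\partial\OO\in C^\infty$, and $(\Delta+k^2)\chi=0$ in $\OO$.

\noindent
Then for every $N$ there is a constant $C_N$ such that
$|\langle f,\chi\rangle|\le C_NL^{-N}$ whenever $L>0$, $f$ is supported in $K$,
$\|f\|_{H^{-1}(\R^d)}\le1$ and $\|\HH^*f\|\le e^{-L}$.
\end{lemma}

Lemma \ref{main1} is a form of spectral averaging. This technique goes back to
Birman and Solomyak \cite{BS}, and our use of it follows the pattern of the
arguments of Wegner \cite{We} and of Simon and Wolff \cite{SW} for random
operators. Lemma \ref{main2} is proved by the known method of passing from the
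far field to the near field \cite{Is} and propagating smallness \cite{ARRV}.

Now let $q,\rho\in L^\infty(\OO)$ be real functions such that $|q|\le C\rho$ and
$\rho$ has a positive lower bound on each compact subset of $\OO$. Consider the
media
\begin{equation}\label{fam}
n_s=1+q+s\rho\ \text{ in }\OO,\qquad s\in\R.
\end{equation}
For instance, $q$ can be any real bounded function and $\rho\equiv1$.

\begin{theorem}\label{t1}
For every $k>0$ there is a set $\mathcal E\subset\R$ of Hausdorff dimension zero
such that, for each $s\notin\mathcal E$, the criterion holds for the medium $n_s$
with all sufficiently large exponents $p$. For almost every $s$ it holds with
every $p>d$.
\end{theorem}

Under the assumptions of \cite{LV}, the weight can be dropped.

\begin{theorem}\label{t2}
Let $d=2$ or $3$, $\partial\OO\in C^\infty$ and $q,\rho\in C^\infty(\overline\OO)$.
For every $k>0$ there is a set $\mathcal E'\subset\R$ of Hausdorff dimension zero
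with the following property. Suppose that $s\notin\mathcal E'$, that $n_s>0$ in
$\overline\OO$, and that $n_s$ satisfies (\ref{ca}) or (\ref{cb}) on each
component of $\OO$, with no relation between the signs on different components.
Then $k^2$ is not an ITE, and the criterion holds with $p=0$.
\end{theorem}

The last theorem concerns impenetrable obstacles $\OO_s=\OO^D_s\cup\OO^N$. Here
$\OO^D_s$ and $\OO^N$ are smooth bounded open sets with disjoint closures, and
$\R^d\setminus\overline{\OO_s}$ is connected. The Dirichlet condition is imposed
on $\Gamma_D=\partial\OO^D_s$ and the Neumann condition on
$\Gamma_N=\partial\OO^N$. We assume that $\Gamma_D$ depends smoothly on $s$ in an
interval and moves outward with normal velocity $h>0$. The parallel bodies of any
smooth obstacle form such a family.

\begin{theorem}\label{t3}
Let $k^2$ not be a Neumann eigenvalue of $-\Delta$ in $\OO^N$. Then, for almost
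every $s$, the criterion holds for the obstacle $\OO_s$ with $p=0$.
\end{theorem}

\noindent\textbf{Remark 1.} The parameter $s$ only describes which scatterers are
covered. The reconstruction uses the single operator $F$ and needs no knowledge
of $s$, $q$, $\rho$, or of the number and types of the components.

\noindent\textbf{Remark 2.} Every smooth positive $n$ that satisfies (\ref{ca}) or
(\ref{cb}) on each component is the member $n_0$ of a family (\ref{fam}) that
meets the hypotheses of Theorem \ref{t2} for small $|s|$. One takes $\rho=1$ on
components of the first kind and a defining function of the boundary on those of
the second kind.

\noindent\textbf{Remark 3.} The results are not statements about every scatterer.
An exceptional set is unavoidable, since $\mathcal E'$ has to contain the
admissible values of $s$ for which $k^2$ is an ITE. We do not know whether other
exceptional values really occur in Theorem \ref{t2}. We also make no claim about
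the points $z\in\partial\OO$. For smooth $\OO$ they are not needed, as $\OO$ is
the interior of the set $\{P_0<\infty\}$.

The theorems are proved in the next section. Section 3 contains the formulas for
$F$ and $F'$, and Section 4 the proofs of the main lemmas. The solvability of
(\ref{itp}) is discussed in the Attachment.

\section{Proofs of the main theorems.}

For a medium (\ref{fam}), put $X=L^2(\OO)$ and $\iota u=\sqrt\rho\,u|_\OO$. For
an obstacle $\OO=\OO_s$, put $X=H^1(\OO)$ and $\iota u=u|_\OO$. Let
$H=\iota\HH:L^2(S^{d-1})\to X$. This operator is injective, since $\HH g$ is
analytic. In Section 3 we construct a bounded operator $T$ in $X$ such that
\begin{equation}\label{fact}
F=H^*TH.
\end{equation}
More generally, if $u\in C^\infty(\overline\OO)$ solves the Helmholtz equation in
$\OO$, then $H^*T\iota u$ is the far field of the scattered wave produced by $u$.
We also check there that both families satisfy the hypotheses of Lemma
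\ref{main1}.

Each $f\in X$ defines a distribution $f^\flat$ by
$\langle f^\flat,u\rangle=(\iota u,f)_X$. It is supported in $\overline\OO$, and
by (\ref{imphi})
\begin{equation}\label{flat}
\|f^\flat\|_{H^{-1}(\R^d)}\le C\|f\|,\qquad \|\HH^*f^\flat\|=\|H^*f\|.
\end{equation}
For $z\in\OO$, the interior estimate for the Helmholtz equation gives
\begin{equation}\label{point}
|(g,\varphi_z)|=|\HH g(z)|\le C_z\|Hg\|,
\end{equation}
and hence $\varphi_z$ belongs to the range of $H^*$.

Denote by $E_m$, $m\ge1$, the orthogonal projection on the span of those $\psi_j$
for which $2e^{-m}<|\mu_j|\le2e^{1-m}$. If $F$ is injective, then $\sum E_m=I$,
and $P_p(z)$ is comparable to $\sum_m m^{-p}e^m\|E_m\varphi_z\|^2$.

\begin{lemma}\label{cons}
Assume that $F$ is injective and that, for some $r\ge0$,
\begin{equation}\label{key}
\|HE_m\|^2\le Cm^re^{-m},\qquad m\ge1.
\end{equation}
Then the following statements hold.

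1) If $\varphi$ is in the range of $H^*$, then $e^m\|E_m\varphi\|^2\le Cm^r$. In
particular, $P_p(z)<\infty$ for $z\in\OO$ and $p>r+1$.

2) $P_p(z)=\infty$ for all $z\notin\overline\OO$ and all $p$.

3) Let $\partial\OO\in C^\infty$, let $u\in C^\infty(\overline\OO)$ solve the
Helmholtz equation in $\OO$, and let $\varphi=H^*T\iota u$. Then
$e^m\|E_m\varphi\|^2=O(m^{-N})$ for every $N$. Moreover, $\varphi=0$ only if $u=0$.
\end{lemma}

\noindent\textbf{Proof.} The first statement follows from
$\|E_mH^*\|=\|HE_m\|$.

Assume that $z\notin\overline\OO$ and $P_p(z)<\infty$. Then
$\|E_l\varphi_z\|^2\le Cl^pe^{-l}$. Put $g_m=\sum_{l\le m}F^{-1}E_l\varphi_z$ and
$f_m=THg_m$. By (\ref{key}) and (\ref{fact}), there is $A\ge0$ such that
\[
\|f_m\|\le C\sum_{l\le m}\|HE_l\|\,e^l\|E_l\varphi_z\|\le Cm^A,\qquad
\|\varphi_z-H^*f_m\|\le Ce^{-m/3}.
\]
Take a small closed ball $B$ centered at $z$ and disjoint from $\overline\OO$.
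The set $K=\overline\OO\cup B$ has connected complement. By the mean value
property, there is a smooth radial function $\eta$ supported in $B$ such that
$\int\eta u\,dx=u(z)$ for all solutions $u$ of the Helmholtz equation near $B$.
The distribution $D_m=\eta-f_m^\flat$ is supported in $K$, and
$\langle D_m,\HH g\rangle=(g,\varphi_z-H^*f_m)$. Therefore
\[
\|D_m\|_{H^{-1}}\le Cm^A,\qquad \|\HH^*D_m\|\le Ce^{-m/3}.
\]
Choose $\chi\in C_0^\infty$ equal to $e^{ikx_1}$ near $B$ and to zero near
$\overline\OO$. Then $|\langle D_m,\chi\rangle|=1$. On the other hand, case a) of
Lemma \ref{main2} gives $|\langle D_m,\chi\rangle|\le C_Nm^{A-N}$ for every $N$.
This contradiction proves 2).

To prove 3), extend $u$ to a function $\chi\in C_0^\infty(\R^d)$. Let $f\in X$,
$\|f\|=1$. If $\|H^*f\|\le e^{-m/4}$, then (\ref{flat}) and case b) of Lemma
\ref{main2} give $|(\iota u,f)|\le C_Nm^{-N}$. Otherwise
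$|(\iota u,f)|\le Ce^{m/4}\|H^*f\|$. Thus, for all $f\in X$,
\[
|(\iota u,f)|\le Ce^{m/4}\|H^*f\|+C_Nm^{-N}\|f\|.
\]
The right-hand side is the support function of the closed convex set of all
$Hg+y$ with $\|g\|\le Ce^{m/4}$ and $\|y\|\le C_Nm^{-N}$. By the Hahn--Banach
theorem, $\iota u$ lies in this set, say $\iota u=Hg_m+y_m$. Hence
$\varphi=Fg_m+H^*Ty_m$ and
\[
\|E_m\varphi\|\le Ce^{-3m/4}+C_Nm^{r/2-N}e^{-m/2}.
\]
Since $N$ is arbitrary, this is the required estimate.

Finally, let $\varphi=0$. Then $E_lg_m=-F^{-1}E_lH^*Ty_m$. We use this for
$l\le m$, and the bound on $\|g_m\|$ for $l>m$:
\[
\|Hg_m\|\le\sum_l\|HE_lg_m\|\le C\sum_{l\le m}l^r\|y_m\|
+C\sum_{l>m}l^{r/2}e^{-l/2+m/4}.
\]
For $N>r+1$ the right-hand side tends to zero. Hence
$\iota u=\lim Hg_m=0$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{t1}.} We usually omit the index $s$.

\textit{Step 1. Averaging.} By (\ref{Umed}) below, $\|Hg\|\le C\|Ug\|$, locally
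uniformly in $s$. Put
\[
Q_m(s)=e^{-m}\|H(F+ie^{-m})^{-1}\|^2_{HS}
=\sum_j\frac{e^{-m}\|H\psi_j\|^2}{|\mu_j+ie^{-m}|^2}.
\]
Lemma \ref{main1} implies that $\int_JQ_m\,ds\le C_Jm^{d-1}$ for every bounded
interval $J$. Next, let
\[
M_m(s)=H(F+ie^{-m})^{-1}H^*,\qquad \Lambda_m(s)=\|M_m(s)\|.
\]
Since $\im\mu_j\ge0$, the number $|\mu_j+it|$ is comparable to $|\mu_j|+t$ for
$t>0$. For each $j$ there is an $l$, $1\le l\le m$, such that $e^{-l}$ is
comparable to $|\mu_j|+e^{-m}$. Therefore
\[
\Lambda_m\le\sum_j\frac{\|H\psi_j\|^2}{|\mu_j+ie^{-m}|}\le C\sum_{l=1}^mQ_l,
\]
and consequently
\begin{equation}\label{intL}
\int_J\Lambda_m(s)\,ds\le C_Jm^d.
\end{equation}

\textit{Step 2. The exceptional set.} Let $\mathcal E$ be the set of those $s$ for
which the sequence $\Lambda_m(s)$ is not $O(m^r)$ for any $r$. The resolvent
identity and (\ref{fact}) give
\[
M_m(s)-M_m(s')=M_m(s)(T_{s'}-T_s)M_m(s').
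\]
The operator $T_s$ is analytic in $s$. Hence, on bounded intervals,
\[
\Lambda_m(s)\le\Lambda_m(s')\big(1+C|s-s'|\Lambda_m(s)\big).
\]
Fix $J$ and $r>0$, and let $Z_m=\{s\in J:\Lambda_m(s)>m^r\}$. By the last
inequality, there is $\delta>0$, independent of $m$, such that
$\Lambda_m\ge m^r/2$ on the interval of radius $\delta m^{-r}$ around any point of
$Z_m$. Each such interval contributes at least $\delta$ to the integral of
$\Lambda_m$. By (\ref{intL}), applied to a larger interval, a maximal disjoint
family of them has at most $Cm^d$ members. The doubled intervals of this family
cover $Z_m$.

Every point of $\mathcal E\cap J$ lies in infinitely many sets $Z_m$. The series
$\sum m^dm^{-r\gamma}$ converges for $\gamma>(d+1)/r$, so the Hausdorff dimension
of $\mathcal E\cap J$ is at most $(d+1)/r$. Since $r$ and $J$ are arbitrary,
$\mathcal E$ has dimension zero.

\textit{Step 3. The criterion for $s\notin\mathcal E$.} Let $t=e^{-m}$, $y\in X$
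and $g=(F+it)^{-1}H^*y$. Then
\[
t\|g\|^2\le\im\big((F+it)g,g\big)=\im(y,M_my)\le\Lambda_m\|y\|^2.
\]
We pass to the adjoint operator and use the normality of $F$. This gives
\[
\|Hg\|^2\le\Lambda_me^m\|(F+ie^{-m})g\|^2\quad\text{for all } g.
\]
Let $\Lambda_m=O(m^r)$. If $Fg=0$, we let $m\to\infty$ and obtain $Hg=0$. So $F$
is injective. Taking $g$ in the range of $E_m$, we obtain (\ref{key}). Statements
1) and 2) of Lemma \ref{cons} now give (\ref{crit}) for $p>r+1$.

\textit{Step 4. The exponent.} By Step 1, for almost every $s$ the series
$\sum m^{-p}Q_m(s)$ converges for all $p>d$. If also $s\notin\mathcal E$ and
$z\in\OO$, then (\ref{point}) yields
\[
P_p(z)\le C_z^2\sum_j\frac{\|H\psi_j\|^2}{|\mu_j|\ell_j^{\,p}}
\le C\sum_mm^{-p}Q_m(s)<\infty.
\]
The divergence for $z\notin\overline\OO$ has already been proved for all $p$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{t2}.} Let $\mathcal E'$ be the union of
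$\mathcal E$ and the set of those $s$ for which the Dirichlet problem for
$\Delta+k^2n_s$ in $\OO$ has a nonzero solution. The latter set is countable,
because solutions that correspond to different $s$ are orthogonal in
$L^2(\OO,\rho\,dx)$. Let $s$ be as in the theorem. By Step 3 above, Lemma
\ref{cons} applies.

Let $(u,v)$ solve (\ref{itp}) with $\alpha=\beta=0$. By Lemma \ref{att} of the
Attachment, $u$ and $v$ are smooth in $\overline\OO$. The scattered wave produced
by $u$ equals $v-u$ in $\OO$ and zero outside. Hence $H^*T\iota u=0$, and $u=0$
by Lemma \ref{cons}. Then $v$ has zero Dirichlet data, and $v=0$. Thus $k^2$ is
not an ITE.

Now let $z\in\OO$. By Lemma \ref{att}, problem (\ref{itp}) has a smooth solution
when $\alpha,\beta$ are the Cauchy data of $\Phi(\cdot-z)$. The scattered wave
produced by $u$ is then $v-u$ in $\OO$ and $\Phi(\cdot-z)$ outside. Therefore
$H^*T\iota u=\varphi_z$, and $P_0(z)<\infty$ by statement 3) of Lemma \ref{cons}.
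The points $z\notin\overline\OO$ are covered by statement 2). \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{t3}.} Each Dirichlet eigenvalue of
$\OO^D_s$ is strictly decreasing in $s$. So we may assume that none of them equals
$k^2$, after a countable set of $s$ is removed.

\textit{Step 1. An estimate for fixed $s$.} Let $u$ be the total field for the
incident wave $\HH g$, and put
\[
a=\partial_\nu u|_{\Gamma_D}\in H^{-1/2}(\Gamma_D),\qquad
b=u|_{\Gamma_N}\in H^{1/2}(\Gamma_N).
\]
Below, $\|a\|$ and $\|b\|$ are the norms in these spaces. The operator $U$ is
given by $Ug=\sqrt h\,a\in L^2(\Gamma_D)$, see Section 3, so $\|a\|\le C\|Ug\|$.

Let $\mathcal Sa$ and $\mathcal Db$ be the single and double layer potentials. By
Green's formula, $\mathcal Db-\mathcal Sa$ equals the scattered wave outside
$\OO$ and equals $-\HH g$ in $\OO$. In particular,
$\|Hg\|\le C(\|a\|+\|b\|)$.

The bounded map that takes an arbitrary pair $(a,b)$ to the far field of
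$\mathcal Db-\mathcal Sa$ is injective. Indeed, if the far field vanishes, then
the potential vanishes outside $\OO$ by Rellich's lemma. By the jump relations,
its interior Dirichlet data on $\Gamma_D$ and Neumann data on $\Gamma_N$ are zero.
Our assumptions on $k$ imply that it vanishes in $\OO$ too, and so $a=b=0$. It
follows that $F$ is injective. Since $H^{1/2}$ is compactly embedded in $L^2$, it
also follows (Ehrling's lemma) that for each $\varepsilon>0$
\begin{equation}\label{ehr}
\|b\|_{L^2}\le\varepsilon(\|a\|+\|b\|)+C_\varepsilon\|Fg\|.
\end{equation}

By (\ref{Fobs}) below,
\[
(Fg,g)=\int_{\Gamma_N}b\,\overline{\partial_\nu\HH g}\,dS
-\int_{\Gamma_D}a\,\overline{\HH g}\,dS .
\]
On $\Gamma_N$ we have $\partial_\nu\HH g=Wb+\partial_\nu\mathcal Sa$, where
$W=-\partial_\nu\mathcal D$ is the hypersingular operator. It satisfies the
G\aa rding inequality
$\operatorname{Re}(Wb,b)\ge c\|b\|^2-C\|b\|^2_{L^2}$, see \cite{McL}. Therefore
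\[
c\|b\|^2\le|(Fg,g)|+C\|a\|(\|a\|+\|b\|)+C\|b\|_{L^2}^2 .
\]
Together with (\ref{ehr}) and $\|F\|\le2$, this gives
\begin{equation}\label{obsest}
\|Hg\|^2\le C\big(\|Ug\|^2+\|Fg\|\,\|g\|\big).
\end{equation}

\textit{Step 2. Averaging.} By Lemma \ref{main1}, for almost every $s$
\[
\sum_mm^{-d-1}e^{-m}\|U(F+ie^{-m})^{-1}\|_{HS}^2<\infty.
\]
For such $s$ we have $\|UE_m\|^2\le Cm^{d+1}e^{-m}$, and (\ref{obsest}) implies
(\ref{key}) with $r=d+1$. Thus Lemma \ref{cons} applies, and $P_0(z)=\infty$ for
$z\notin\overline\OO$.

For $z\in\OO$, let $u_z\in C^\infty(\overline\OO)$ be the solution of the
Helmholtz equation in $\OO$ such that $u_z+\Phi(\cdot-z)$ has zero Dirichlet data
on $\Gamma_D$ and zero Neumann data on $\Gamma_N$. It exists by our assumptions
on $k$. The scattered wave produced by $u_z$ is $\Phi(\cdot-z)$. Hence
$\varphi_z=H^*T\iota u_z$, and $P_0(z)<\infty$ by statement 3) of Lemma
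\ref{cons}. \qed

\medskip
\noindent\textbf{Remark 4.} The same estimates justify the linear sampling method
in the setting of Theorems \ref{t2} and \ref{t3}. For scatterers of one type this
is due to Arens \cite{Ar}. Let
$g_\varepsilon=(F^*F+\varepsilon)^{-1}F^*\varphi_z$. If $z\in\OO$, then
\[
\|HE_mg_\varepsilon\|\le Ce^m\|HE_m\|\,\|E_m\varphi_z\|=O(m^{-2})
\]
uniformly in $\varepsilon$, so $Hg_\varepsilon$ converges in $X$ as
$\varepsilon\to0$. If $z\notin\overline\OO$, then $\|Hg_\varepsilon\|\to\infty$.
Otherwise a weak limit would place $\varphi_z$ in the range of $H^*$, which
statements 1) and 2) of Lemma \ref{cons} exclude.

\section{Calculation of the far-field operator and its derivative.}

The formulas of this section are standard. We derive them in order to fix the
normalization.

\textit{Media.} Define bounded operators in $X=L^2(\OO)$ by
\[
Ry=\sqrt\rho\,\Phi*(\sqrt\rho\,y),\qquad V=k^2(q/\rho+s).
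\]
The operator $R$ is compact, and $R-R^*=iHH^*$ by (\ref{imphi}). The total field
$v$ for an incident field $u$ solves $v=u+\Phi*(k^2(n_s-1)v)$ in $\OO$, that is,
$(I-RV)\iota v=\iota u$. By Rellich's lemma and unique continuation, $I-RV$ is
injective for real $s$, and hence invertible. Put
\begin{equation}\label{Umed}
T=V(I-RV)^{-1}=(I-VR)^{-1}V,\qquad U=k(I-RV)^{-1}H.
\end{equation}
The scattered wave is $\Phi*(\sqrt\rho\,T\iota u)$, and its far field is
$H^*T\iota u$. This proves (\ref{fact}). The operator $T$ is analytic in $s$, and
$H$ is Hilbert--Schmidt. So $F_s$ is analytic in the trace norm, and
\[
F'=k^2H^*(I-VR)^{-1}(I-RV)^{-1}H=kH^*(I-VR)^{-1}U.
\]
The resolvent identity gives
\[
(I-VR)^{-1}=(I+iTHH^*)(I-VR^*)^{-1}.
\]
Hence $kH^*(I-VR)^{-1}=(I+iF)U^*$, and $F'=SU^*U$.

\textit{Obstacles.} Let $X_0$ be the closed subspace of $X=H^1(\OO)$ formed by
the solutions of the Helmholtz equation. For $u_0\in X_0$, let $w$ be the outgoing
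solution outside $\OO$ such that $u_0+w$ satisfies the boundary conditions. Put
$a=\partial_\nu(u_0+w)|_{\Gamma_D}$ and $b=(u_0+w)|_{\Gamma_N}$. By Green's
formula, the far field $w^\infty$ of any outgoing solution $w$ satisfies
\begin{equation}\label{green}
(w^\infty,g)=\int_{\partial\OO}\big(w\,\overline{\partial_\nu\HH g}
-\partial_\nu w\,\overline{\HH g}\big)\,dS.
\end{equation}
The same integral vanishes for $u_0$ in place of $w$. Therefore
\begin{equation}\label{Fobs}
(w^\infty,g)=\int_{\Gamma_N}b\,\overline{\partial_\nu\HH g}\,dS
-\int_{\Gamma_D}a\,\overline{\HH g}\,dS.
\end{equation}
If $\HH g$ is replaced here by an arbitrary $u_1\in X_0$, the right-hand side
becomes a bounded sesquilinear form in $(u_0,u_1)$. Let $T$ be the operator of
this form, extended by zero to $X_0^\perp$. Then $w^\infty=H^*Tu_0$, and
(\ref{fact}) follows.

Let $u_g$ be the total field for $\HH g$, and put
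$Ug=\sqrt h\,\partial_\nu u_g|_{\Gamma_D}$. We pull the exterior problem back by a
smooth family of diffeomorphisms that equal the identity away from $\Gamma_D$.
This gives a smooth family of uniquely solvable elliptic problems. So the integral
kernel of $F_s$ is smooth in all its variables and in $s$, and $F_s$ is $C^1$ in
the trace norm. Differentiating the boundary conditions (see \cite{K93}), we find
that $F'g$ is the far field of the outgoing solution $w$ with
\[
w=-h\,\partial_\nu u_g\ \text{ on }\Gamma_D,\qquad
\partial_\nu w=0\ \text{ on }\Gamma_N.
\]
By (\ref{imphi}), the complex conjugate of $u_{S^*g_1}-\HH g_1$ is outgoing for
every $g_1$. Green's form vanishes on two outgoing solutions. Hence $\HH g_1$ can
be replaced by $u_{S^*g_1}$ in formula (\ref{green}) for $(w^\infty,g_1)$. The
boundary conditions then give
\[
(F'g,g_1)=-\int_{\Gamma_D}h\,\partial_\nu u_g\,
\overline{\partial_\nu u_{S^*g_1}}\,dS,
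\]
that is, $F'=-SU^*U$. The operator $U$ has a smooth kernel, so it is
Hilbert--Schmidt.

\textit{Decay of the eigenvalues.} In both cases, replace $e^{ikx\cdot\theta}$ in
the definition of $H$ by its Taylor polynomial of degree $l$ in $kx\cdot\theta$.
The resulting operator has rank $O(l^{d-1})$, since it vanishes on spherical
harmonics of degree greater than $l$. It differs from $H$ by $O(e^{-l})$ in norm.
Thus the singular values of $H$ satisfy (\ref{decay}). The same is true for the
eigenvalues of the normal operator $F=H^*TH$.

\section{Proofs of the main lemmas.}

\noindent\textbf{Proof of Lemma \ref{main1}.} Let $t=e^{-m}$. The spectrum of
$I-iF_s/t$ lies in the half-plane $\operatorname{Re}\zeta\ge1$. Hence the function
\[
A(s)=\im\tr\log(I-iF_s/t)=\sum_j\arg(1-i\mu_j/t),
\]
defined with the principal branch of the logarithm, is of class $C^1$, and
$A'=\im\tr[(F+it)^{-1}F']$. We substitute (\ref{der}) and compute the trace in
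the basis $\psi_j$. Since
\[
\frac{1+i\mu}{\mu+it}=i+\frac{1+t}{\mu+it},
\]
we obtain
\[
\pm A'=\tr U^*U-(1+t)\sum_j\frac{t+\im\mu_j}{|\mu_j+it|^2}\,\|U\psi_j\|^2.
\]
Here $\im\mu_j\ge0$, and $\tr U^*U$ is the trace norm of $F'$. Consequently,
\[
t\,\|U(F+it)^{-1}\|_{HS}^2\le C\mp A'(s).
\]
It remains to integrate in $s$. At the two endpoints, (\ref{decay}) gives
\[
|A|\le\sum_j\min(\pi/2,\,|\mu_j|/t)\le Cm^{d-1}.
\]
\qed

\medskip
\noindent\textbf{Proof of Lemma \ref{main2}.} We may assume that $L$ is large.
Choose $r_0$ so that $K$ and the support of $\chi$ lie in the open ball
$B_{r_0}$. Put $w=\Phi*f$ and $\zeta=(\Delta+k^2)\chi$. Then
\begin{equation}\label{pair}
\|w\|_{L^2(B_{6r_0})}\le C,\qquad
\langle f,\chi\rangle=-\int w\,\zeta\,dx.
\end{equation}

\textit{Step 1. Smallness far from $K$.} For $r=|x|>r_0$,
\[
w=\sum_{l\ge0}h_l(r)Y_l(x/r),\qquad h_l(r)=r^{1-d/2}H^{(1)}_{l+d/2-1}(kr),
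\]
where $Y_l$ is a spherical harmonic of degree $l$ and
$\sum\|Y_l\|^2=\text{const}\,\|\HH^*f\|^2\le Ce^{-2L}$. As $l\to\infty$, the
function $|h_l(r)|$ is comparable to $\Gamma(l+d/2-1)(2/kr)^l$, uniformly for
$2r_0\le r\le4r_0$.

Let $3r_0\le r\le4r_0$. For $l\le\sqrt L$ we have $|h_l(r)|\le Ce^{L/2}$, so
these terms contribute $O(e^{-L/2})$. For $l>\sqrt L$ we have
$|h_l(r)|\le C(2/3)^{\sqrt L}|h_l(2r_0)|$, and $w$ is bounded on the sphere
$r=2r_0$. Hence
\begin{equation}\label{ann}
\|w\|_{L^2(3r_0<|x|<4r_0)}\le Ce^{-c\sqrt L}.
\end{equation}

\textit{Step 2. Propagation of smallness.} We use the three-ball inequality
\cite{ARRV}. There are $C$ and $\vartheta\in(0,1)$ such that every solution of
the Helmholtz equation in a ball $B_{4r}(y)$ of sufficiently small radius
satisfies
\[
\|w\|_{L^2(B_{2r}(y))}\le C\|w\|^\vartheta_{L^2(B_r(y))}
\|w\|^{1-\vartheta}_{L^2(B_{4r}(y))}.
\]
Consider a chain of $\kappa$ small balls that starts in the annulus of
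(\ref{ann}). Suppose that each ball lies in the double of the preceding one, and
that the fourfold enlargements lie in $B_{6r_0}\setminus K$. By (\ref{pair}) and
(\ref{ann}), the $L^2$-norm of $w$ on the last ball is at most
$C\exp(-c\vartheta^\kappa\sqrt L)$, where $C$ does not depend on $\kappa$.

In case a), the support of $\zeta$ is a compact subset of the connected open set
$B_{6r_0}\setminus K$. It is covered by the last balls of finitely many chains,
and (\ref{pair}) gives $|\langle f,\chi\rangle|\le Ce^{-c\sqrt L}$.

In case b), the smooth function $\zeta$ vanishes in $\OO$. Hence
$|\zeta|\le C_M\operatorname{dist}(x,\OO)^M$ for every $M$. Let $\delta>0$ be
small. A point of $B_{r_0}$ at a distance at least $\delta$ from $\OO$ is the
center of the last ball, of radius at least $c\delta$, of a chain of length
$O(\log\delta^{-1})$. To construct this chain, we first reach a fixed collar of
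$\partial\OO$. Then we follow the normal, reducing the distance to $\OO$ by a
factor between $5/6$ and $1$ at each step and taking the radius equal to one fifth
of that distance. All such points are covered by $O(\delta^{-d})$ of these balls.
Therefore, for some $A>0$,
\[
|\langle f,\chi\rangle|\le C_M\delta^M+C\delta^{-d}\exp(-c\delta^A\sqrt L).
\]
The choice $\delta=L^{-1/(4A)}$, $M\ge4AN$ completes the proof. \qed

\section{Attachment. Smooth solutions of the interior transmission problem.}

Let $d=2$ or $3$, let $\partial\OO$ and $n>0$ be smooth, and let (\ref{ca}) or
(\ref{cb}) hold on each component of $\OO$. Denote by $N_n(\lambda)$ and
$N(\lambda)$ the Dirichlet-to-Neumann maps for $\Delta+\lambda n$ and
$\Delta+\lambda$ in $\OO$. We need the following result \cite[Lemma 1.1]{LV},
which applies to each component separately. For $\lambda\ne0$, the difference
$N_n(\lambda)-N(\lambda)$ is an elliptic pseudo-differential operator, of order
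$-1$ under (\ref{ca}) and of order $-2$ under (\ref{cb}). If $\lambda$ is a pole,
the same is true for the regular part of the difference.

\begin{lemma}\label{att}
Assume that the Dirichlet problem for $\Delta+k^2n$ in $\OO$ has only the zero
solution. Then all solutions of (\ref{itp}) with $\alpha=\beta=0$ belong to
$C^\infty(\overline\OO)$. If $k^2$ is not an ITE, then (\ref{itp}) has a solution
$u,v\in C^\infty(\overline\OO)$ for all $\alpha,\beta\in C^\infty(\partial\OO)$.
\end{lemma}

\noindent\textbf{Proof.} Let $e_1,\dots,e_\kappa$, $\kappa\ge0$, be a real basis
of the Dirichlet eigenfunctions of $-\Delta$ with the eigenvalue $k^2$. Let $N^0$
be the value at $\lambda=k^2$ of the regular part of $N(\lambda)$. A function
$\phi$ is the trace of a solution $u$ of the Helmholtz equation in $\OO$ if and
only if it is orthogonal to all $\partial_\nu e_l$. In this case the possible
normal derivatives of $u$ are $N^0\phi+\sum c_l\partial_\nu e_l$. So (\ref{itp})
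is equivalent to the system
\[
(N_n(k^2)-N^0)\phi-\sum_lc_l\,\partial_\nu e_l=\beta-N_n(k^2)\alpha,\qquad
-(\phi,\partial_\nu e_l)=0,\quad 1\le l\le\kappa,
\]
for $\phi$ and $c\in\mathbb C^\kappa$. Its operator is a formally symmetric
elliptic operator bordered by finitely many smooth functions. It is therefore
Fredholm of index zero, and $\phi$ is smooth whenever the data are smooth. Then
$u$ and $v$ are smooth as solutions of Dirichlet problems. The kernel of the
system is trivial exactly when $k^2$ is not an ITE. \qed

\end{document}
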